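# A short fixed-point proof of the Caffarelli–Soria-Carro theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli and Soria-Carro introduced operators $\mathcal F_k^s$ lying between the fractional Laplacian and the nonlocal Monge–Ampère operator. Their main theorem gives existence, uniqueness and a $C^{1,1}$ estimate for the equation $\mathcal F_k^su=u-\varphi$ in $\mathbb R^n$. We give a short, self-contained proof. A suitable truncation turns the equation into a fixed-point problem for a contraction, which preserves convexity by the Brunn–Minkowski inequality. No Perron argument, barrier or Hölder estimate for the operator is needed. The datum need not be smooth, nonnegative or strictly convex.

## 1. Introduction

### The problem

Fix $1\le k\le n$ and $s\in(1/2,1)$. Write $x=(y,z)\in\mathbb R^k\times\mathbb R^{n-k}$ and $V=\mathbb R^k\times\{0\}$. If $k=n$, the variable $z$ is absent. For $E\subset\mathbb R^k$, let $|E|$ be its Lebesgue measure.

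Let $K_0(h)=c_{n,s}|h|^{-n-2s}$ be the kernel of the fractional Laplacian. Let $\mathcal K$ be the class of measurable $K\ge0$ on $\mathbb R^n$ such that
$$
|\{K(\cdot,z)>a\}|=|\{K_0(\cdot,z)>a\}|\qquad\text{for all } z \text{ and all } a>0. \tag{1}
$$
This class is invariant under translation by vectors in $V$. For convex $u:\mathbb R^n\to\mathbb R$, the operator $F=\mathcal F_k^s$ of [1] is
$$
Fu(x)=\sup_{p\in\partial u(x)}\ \inf_{K\in\mathcal K}\int\big(u(x+h)-u(x)-p\cdot h\big)K(h)\,dh .
$$
As in [1], a *solution* of
$$
Fu=u-\varphi\ \text{ in }\mathbb R^n,\qquad (u-\varphi)(x)\to0\ \text{ as }|x|\to\infty \tag{P}
$$
is a convex function that satisfies the equation at every point and has the stated limit.

Put
$$
\delta u(x,h)=u(x+h)+u(x-h)-2u(x),\qquad [u]_{C^{1,1}}=\sup_{x,\ h\ne0}\frac{\delta u(x,h)}{|h|^2}.
$$
For convex $u$, this seminorm is finite exactly when $u$ has a Lipschitz gradient, and it then equals the Lipschitz constant of $\nabla u$. Defining it by Taylor remainders instead would halve both sides of the estimates below.

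### Previous results

**Theorem A** (Caffarelli–Soria-Carro [1, Theorem 6.1]). *Let $k<n$. Let $\varphi$ be nonnegative, smooth and strictly convex, with $[\varphi]_{C^{1,1}}<\infty$. Suppose that $\varphi-\phi\to0$ at infinity, where $\phi$ is a cone, that is, a continuous, positively $1$-homogeneous function. Then (P) has a unique solution $u$, and $[u]_{C^{1,1}}\le[\varphi]_{C^{1,1}}$.*

The finiteness of $[\varphi]_{C^{1,1}}$ is implicit in [1] and cannot be dropped; see Remark 2.

The case $k=n$ is due to Caffarelli and Silvestre [2]. Caffarelli and Charro [3] studied the analogous problem for a different operator, an infimum of linear deformations of the fractional Laplacian; see [4] for recent work in that direction.

To my knowledge, the only previous proof of Theorem A is the one in [1], which follows [2]. It uses Perron's method and relies on:

- a rearrangement formula for $F$, obtained from Ryff's theorem, and a second formula in terms of sections;
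- a Hölder estimate for $Fu$, obtained by comparing sections at nearby points;
- a barrier built from $(I-\Delta^s)^{-1}$, together with its decay;
- separate arguments showing that the Perron envelope is $C^{1,1}$, has compact sections, is a subsolution, and is a supersolution.

### What is new

We prove the following slightly stronger statement.

**Theorem 1.** *Let $1\le k\le n$. Let $\varphi$ be convex and Lipschitz, with $[\varphi]_{C^{1,1}}<\infty$, and suppose that*
$$
\lim_{|x|\to\infty}\delta\varphi(x,h)=0\qquad\text{for every }h. \tag{2}
$$
*Then (P) has a unique solution $u$, and*
$$
\sup_x\delta u(x,h)\le\sup_x\delta\varphi(x,h)\qquad\text{for every }h.
$$
*In particular, $[u]_{C^{1,1}}\le[\varphi]_{C^{1,1}}$.*

**Theorem 1 implies Theorem A.** In Theorem A, $\varphi$ is convex with linear growth, hence Lipschitz. The function
$$
\omega(h)=\limsup_{|x|\to\infty}\delta\varphi(x,h)=\limsup_{|x|\to\infty}\delta\phi(x,h)
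$$
is positively $1$-homogeneous because $\phi$ is. Thus $0\le\omega(h)=\omega(th)/t\le t\,[\varphi]_{C^{1,1}}|h|^2$ for all $t>0$. Letting $t\to0$ gives (2). ∎

The main contribution is the proof. We truncate the kernels, and we let the slope $p$ range over one fixed convex set instead of over $\partial u(x)$. The resulting equation is a fixed-point problem for a contraction that preserves both convexity and upper bounds on second differences. Existence and the $C^{1,1}$ bound for the truncated problem therefore come together from Banach's theorem. Dominated convergence and Fatou's lemma then remove the truncation. Of the ingredients listed above, only the rearrangement formula remains, and we prove it directly.

Several ideas are borrowed. The rearrangement formula, the uniqueness argument and the use of concavity to control second differences are in [1, 2]. The truncation $\min(K,N)$ is used in [2] to prove a semicontinuity lemma. Solving monotone approximations by contraction is standard for Bellman equations, as in [5], and convexity-preserving approximations are used for other equations in [6].

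No result of those papers is assumed. Beyond elementary analysis and convexity, we use only the **Brunn–Minkowski inequality** [7]: for nonempty open convex sets $E_0,E_1\subset\mathbb R^k$ and $0<\lambda<1$,
$$
|(1-\lambda)E_0+\lambda E_1|^{1/k}\ge(1-\lambda)|E_0|^{1/k}+\lambda|E_1|^{1/k}.
$$
The unbounded case follows from the bounded one by exhaustion.

## 2. Symmetrization

For $0<N\le\infty$ write $K^N=\min(K,N)$. Let
$$
\psi(h)=\sqrt{1+|h|^2}-1 .
$$
This function is strictly convex and comparable to $\min(|h|^2,|h|)$. Since $1/2<s<1$, we have $\int\psi K_0<\infty$.

Given a convex $v:\mathbb R^n\to[0,\infty)$, let $r_v(t,z)\in[0,\infty]$ be the radius of the ball in $\mathbb R^k$ of measure $|\{v(\cdot,z)<t\}|$. By Fubini's theorem, $r_v$ is Borel. As a function of $t$ it is nondecreasing and left-continuous, vanishes for $t\le0$, and tends to $\infty$. Hence the symmetrization
$$
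v_*(y,z)=\inf\{t:\ |y|<r_v(t,z)\}
$$
is finite and nonnegative, and
$$
v_*(y,z)<t\iff|y|<r_v(t,z). \tag{3}
$$

**Lemma.** *Let $v:\mathbb R^n\to[0,\infty)$ be convex.*

*(a) The function $v_*$ is convex.*

*(b) If $0<N\le\infty$ and $\int vK_0^N<\infty$, then*
$$
\inf_{K\in\mathcal K}\int vK^N=\int v_*K_0^N .
$$
*The infimum is unchanged if it is restricted to kernels with $\int\psi K^N<\infty$.*

**Proof.** (a) This is Brunn's classical argument. Suppose $v_*(y_i,z_i)<t_i$ for $i=0,1$, and let $(y,z,t)=(1-\lambda)(y_0,z_0,t_0)+\lambda(y_1,z_1,t_1)$ with $0<\lambda<1$. The open convex sets $E_i=\{v(\cdot,z_i)<t_i\}$ are nonempty by (3). By convexity, $\{v(\cdot,z)<t\}$ contains $(1-\lambda)E_0+\lambda E_1$. Brunn–Minkowski gives
$$
r_v(t,z)\ge(1-\lambda)r_v(t_0,z_0)+\lambda r_v(t_1,z_1)>(1-\lambda)|y_0|+\lambda|y_1|\ge|y| .
$$
Thus $v_*(y,z)<t$, which proves convexity.

(b) Fix $K\in\mathcal K$ and $z$, and take all level sets in the variable $y$. The layer-cake formula gives
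$$
\begin{aligned}
\int vK^N\,dy&=\int_0^N\!\!\int_0^\infty\big|\{K>a\}\setminus\{v<t\}\big|\,dt\,da\\
&\ge\int_0^N\!\!\int_0^\infty\big(|\{K>a\}|-|\{v<t\}|\big)_+\,dt\,da=\int v_*K_0^N\,dy .
\end{aligned}\tag{4}
$$
The last equality holds because $\{K_0>a\}$ and $\{v_*<t\}$ are concentric balls with the same measures as $\{K>a\}$ and $\{v<t\}$. Integrating in $z$ proves one inequality. Note that equality holds in (4) if every set $\{K>a\}$ is a sublevel set of $v(\cdot,z)$.

For the other inequality, put $w=v+\varepsilon\psi$ with $\varepsilon>0$. Each $w(\cdot,z)$ has bounded sublevel sets. Its level sets are null, since by strict convexity they meet each line at most twice. So $r_w(\cdot,z)$ is finite and continuous. Define the Borel functions
$$
\rho(y,z)=r_w\big(w(y,z),z\big),\qquad K_\varepsilon(y,z)=c_{n,s}\big(\rho(y,z)^2+|z|^2\big)^{-(n+2s)/2}.
$$
For $R>0$, let $t$ be the least number with $r_w(t,z)=R$. Then $\{\rho(\cdot,z)<R\}=\{w(\cdot,z)<t\}$, and this set has the same measure as $\{|y|<R\}$. Hence $K_\varepsilon\in\mathcal K$, and equality holds in (4) for the pair $(w,K_\varepsilon)$. Using (4) also for $(w,K_0)$, we obtain
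$$
\int(v+\varepsilon\psi)K_\varepsilon^N=\int(v+\varepsilon\psi)_*K_0^N\le\int(v+\varepsilon\psi)K_0^N<\infty .
$$
In particular, $\int\psi K_\varepsilon^N<\infty$.

As $\varepsilon\downarrow0$, the sets $\{v+\varepsilon\psi<t\}$ increase to $\{v<t\}$, so $(v+\varepsilon\psi)_*\downarrow v_*$ by (3). Dominated convergence gives $\limsup_{\varepsilon\to0}\int vK_\varepsilon^N\le\int v_*K_0^N$. ∎

## 3. Proof of Theorem 1

Let $\mu(h)=\sup_x\delta\varphi(x,h)$. Since $\varphi$ is Lipschitz and $C^{1,1}$, we have $\mu\le C\psi$ for some constant $C$. Define
$$
X=\{u\text{ convex}:\ u-\varphi\text{ is bounded, and }\delta u(x,h)\le\mu(h)\text{ for all }x,h\}.
$$
The set $X$ contains $\varphi$ and is complete for the distance $\|u_1-u_2\|_\infty$. Its members have uniformly Lipschitz gradients. For $u\in X$ write
$$
\tilde u(x,h)=u(x+h)-u(x)-\nabla u(x)\cdot h,\qquad L_Ku(x)=\int\tilde u(x,h)K(h)\,dh ,
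$$
so that $Fu=\inf_{K\in\mathcal K}L_Ku$. Since $\tilde u\ge0$ and $\tilde u(x,h)+\tilde u(x,-h)=\delta u(x,h)$,
$$
0\le\tilde u(x,h)\le\delta u(x,h)\le C\psi(h). \tag{5}
$$

Put $B=C\int\psi K_0$. Every $u\in X$ satisfies
$$
0\le L_{K_0}u\le B,\qquad L_{K_0}u(x)\to0\ \text{ as }|x|\to\infty. \tag{6}
$$
The bound follows from (5). For the limit, note that $\delta u(x,\cdot)$ is convex and vanishes at $0$. So for $t\ge1$,
$$
\delta u(x,h)\le\frac{\delta u(x,th)}{t}\le\frac{\delta\varphi(x,th)+4\|u-\varphi\|_\infty}{t}.
$$
Let $|x|\to\infty$, using (2), and then let $t\to\infty$. This shows that $\delta u(x,h)\to0$ for each $h$. Now (5) and dominated convergence give (6).

### Step 1. The truncated problem

Fix an integer $N\ge1$. By (1), all the kernels $K^N$ have the same finite mass $m=m_N=\int K_0^N$, and $m_N\to\infty$ as $N\to\infty$. Let
$$
P=\{p\in\mathbb R^n:\ x\mapsto\varphi(x)-p\cdot x\text{ is bounded below}\}.
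$$
This set is convex. It is unchanged if $\varphi$ is replaced by any $u\in X$, so it contains $\nabla u(x)$ for all $u\in X$ and all $x$. For $u\in X$ and $p\in P$ define
$$
I_pu(x)=\inf_{K\in\mathcal K}\int\big(u(x+h)-p\cdot h\big)K^N(h)\,dh,\qquad
Gu=\sup_{p\in P}I_pu,\qquad Tu=\frac{\varphi+Gu}{1+m}.
$$
The integrals are defined in $(-\infty,\infty]$, because $u(x+h)-p\cdot h$ is bounded below in $h$. We check that $T$ maps $X$ into $X$.

*Boundedness.* Choosing $p=\nabla u(x)$ gives $Gu\ge mu$. The kernel $K_0^N$ is even and has a finite first moment, so choosing $K=K_0$ gives $Gu\le mu+L_{K_0}u$. Thus
$$
0\le Gu-mu\le B, \tag{7}
$$
and $Tu-\varphi$ is bounded.

*Convexity.* Given $p\in P$, choose an affine function $\ell\le u$ of slope $p$, and put $v=u-\ell$. Then $u(x+h)-p\cdot h=\ell(x)+v(x+h)$. For $x=(y,z)$, the symmetrization of $h\mapsto v(x+h)$ is $h\mapsto v_*((0,z)+h)$. Since $v$ grows at most linearly, part (b) of the Lemma gives
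$$
I_pu(x)=m\,\ell(x)+\int v_*\big((0,z)+h\big)K_0^N(h)\,dh .
$$
By part (a), this is a convex function of $x$. Hence $Gu$ and $Tu$ are convex.

*Second differences.* Let $e\in\mathbb R^n$ and $p,q\in P$, and put $\bar p=(p+q)/2\in P$. For all $h$,
$$
\big(u(x+e+h)-p\cdot h\big)+\big(u(x-e+h)-q\cdot h\big)\le2\big(u(x+h)-\bar p\cdot h\big)+\mu(e).
$$
Integrating against $K^N$ and taking the infimum over $K$ gives
$$
I_pu(x+e)+I_qu(x-e)\le2I_{\bar p}u(x)+m\mu(e)\le 2Gu(x)+m\mu(e).
$$
Taking the supremum over $p$ and $q$ gives $\delta(Gu)(x,e)\le m\mu(e)$. Therefore $\delta(Tu)(x,e)\le\mu(e)$.

So $T$ maps $X$ into $X$. Since every $K^N$ has mass $m$,
$$
\|Tu_1-Tu_2\|_\infty\le\frac m{1+m}\|u_1-u_2\|_\infty .
$$
By Banach's theorem, $T$ has a fixed point $u_N\in X$. It satisfies $u_N-\varphi=Gu_N-mu_N$, that is,
$$
u_N(x)-\varphi(x)=\sup_{p\in P}\ \inf_{K\in\mathcal K}\int\big(u_N(x+h)-u_N(x)-p\cdot h\big)K^N(h)\,dh . \tag{8}
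$$

By (7), $0\le u_N-\varphi\le B$. The gradients $\nabla u_N$ are uniformly Lipschitz, so by Arzelà–Ascoli a subsequence of $(u_N)$ converges in $C^1_{\rm loc}$ to some $u\in X$ with $0\le u-\varphi\le B$. From now on, $u$ is this limit, $N\to\infty$ along the subsequence, and $x\in\mathbb R^n$ is fixed.

### Step 2. The inequality $u-\varphi\le Fu$

Let $K\in\mathcal K$ satisfy $\int\psi K<\infty$. Since $|h|\le1+\psi(h)$, the kernel $K^N$ has a barycenter
$$
b_N=\frac1{m_N}\int hK^N(h)\,dh .
$$
By (1), the mass of the slice $K^N(\cdot,z)$ is even in $z$, so $b_N\in V$. By Jensen's inequality, $\psi(b_N)\le m_N^{-1}\int\psi K\to0$, so $b_N\to0$.

The translate $K(\cdot+b_N)$ belongs to $\mathcal K$, and its truncation has barycenter $0$. Using it in (8) therefore eliminates $p$. With $x_N=x-b_N$, we get
$$
\begin{aligned}
u_N(x)-\varphi(x)&\le\int\big(u_N(x_N+h)-u_N(x_N+b_N)\big)K^N(h)\,dh\\
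&=\int\big(\tilde u_N(x_N,h)-\tilde u_N(x_N,b_N)\big)K^N(h)\,dh\\
&\le\int\tilde u_N(x_N,h)K(h)\,dh .
\end{aligned}
$$
The equality uses $\int(h-b_N)K^N(h)\,dh=0$, and the last inequality uses $\tilde u_N\ge0$.

By (5) and dominated convergence, $u(x)-\varphi(x)\le L_Ku(x)$. By part (b) of the Lemma with $N=\infty$, the infimum of $L_Ku(x)$ over these kernels $K$ is $Fu(x)$. Hence $u(x)-\varphi(x)\le Fu(x)$.

### Step 3. The inequality $Fu\le u-\varphi$

Put $v=\tilde u(x,\cdot)$ and $v_N=\tilde u_N(x,\cdot)$. Let $Z=\{b\in V:\ v(b)=0\}$.

*Case 1: $Z$ is unbounded.* For $b\in Z$, the function $u$ has the same tangent plane at $x+b$ as at $x$, so $\tilde u(x+b,h)=v(b+h)$. The admissible kernel $K_0(\cdot-b)$ gives
$$
Fu(x)\le\int v(b+h)K_0(h)\,dh=L_{K_0}u(x+b).
$$
Letting $|b|\to\infty$ and using (6), we find $Fu(x)=0\le u(x)-\varphi(x)$.

*Case 2: $Z$ is bounded.* The convex function $v(\cdot,0)$ vanishes at $0$ and is positive on a large sphere, so it grows at least linearly. The same holds on every slice, since $v(y,z)\ge2v(y/2,0)-v(0,-z)$. Thus for each $z$ there is a constant $C_z$ such that
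$$
1+|(y,z)|\le C_z\big(1+v(y,z)\big)\qquad\text{for all }y.
$$
Since $|u_N-u|\le B$ and $u_N\to u$ in $C^1_{\rm loc}$, we also have
$$
\varepsilon_N:=\sup_h\frac{|v_N(h)-v(h)|}{1+|h|}\longrightarrow0 .
$$
Together these give $1+v_N(\cdot,z)\ge(1-C_z\varepsilon_N)\big(1+v(\cdot,z)\big)$. So whenever $t<t'$,
$$
\{v_N(\cdot,z)<t\}\subset\{v(\cdot,z)<t'\}\qquad\text{for all large }N.
$$
By (3), $\liminf_N(v_N)_*\ge v_*$ pointwise.

Now take $p=\nabla u_N(x)$ in (8). Part (b) of the Lemma and Fatou's lemma give
$$
u(x)-\varphi(x)\ge\liminf_{N\to\infty}\int(v_N)_*K_0^N\ge\int v_*K_0=Fu(x).
$$

### Step 4. Decay and uniqueness

Steps 2 and 3 show that $Fu=u-\varphi$ everywhere. By (6),
$$
0\le u-\varphi=Fu\le L_{K_0}u\to0\qquad\text{at infinity}.
$$
So $u$ solves (P). The estimate on second differences holds because $u\in X$.

Let $u_1,u_2$ be any two solutions. If $u_1-u_2$ is positive somewhere, then it attains a positive maximum at some point $x$, since it tends to $0$ at infinity. At that point,
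$$
u_1(x+h)-u_1(x)\le u_2(x+h)-u_2(x)\qquad\text{for all }h.
$$
Hence $\partial u_1(x)\subset\partial u_2(x)$ and $Fu_1(x)\le Fu_2(x)$. The equation gives $u_1(x)\le u_2(x)$, a contradiction. So $u_1\le u_2$, and by symmetry $u_1=u_2$. ∎

## 4. Two remarks

Neither remark is used in the proof.

**Remark 1 (why Brunn–Minkowski enters).** For $k=n$, the class $\mathcal K$ is invariant under all translations, so $Fu$ is constant on any open set where $u$ is affine. For $k<n$ this fails. For example, if $k=n-1$ and $u(y,z)=(|z|-1)_+$, then (1) gives
$$
Fu(y,z)=c\big((1-z)^{1-2s}+(1+z)^{1-2s}\big)\qquad\text{for }|z|<1,
$$
with $c>0$. The supersolution argument in [1, proof of Proposition 6.13] uses such constancy, so for $k<n$ that step needs further justification. What remains true is that $Fu$ is *convex* on a flat piece, by the Lemma. Step 1 uses this convexity in truncated form.

**Remark 2 (the hypothesis $[\varphi]_{C^{1,1}}<\infty$).** Theorem A fails without it. Let $n\ge2$ and $Q=[-1,1]^n$, and put
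$$
g(p)=\prod_{i=1}^n(1-p_i^2)^{1/(2n)},\qquad\varphi(x)=\max_{p\in Q}\big(p\cdot x+g(p)\big).
$$
The function $g$ is the geometric mean of the functions $\sqrt{1-p_i^2}$, so $D^2g<0$ inside $Q$. Also $g\to0$ and $|\nabla g|\to\infty$ at $\partial Q$. Hence $-\nabla g$ is a diffeomorphism from the interior of $Q$ onto $\mathbb R^n$, with inverse $\nabla\varphi$. It follows that $\varphi$ is smooth and strictly convex, and that
$$
0\le\varphi(x)-\|x\|_1\le g(\nabla\varphi(x))\to0\qquad\text{as }|x|\to\infty .
$$
So $\varphi$ satisfies all the other hypotheses of Theorem A. But any $u$ with $u-\varphi\to0$ has $\delta u(te_1,\varepsilon e_2)\to2\varepsilon$ as $t\to\infty$, for every $\varepsilon>0$. No such $u$ has a finite $C^{1,1}$ seminorm.
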